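\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\sD{\mathcal{D}}
\def\sF{\mathcal{F}}
\def\sL{\mathcal{L}}
\def\sM{\mathcal{M}}
\def\sO{\mathcal{O}}
\def\sP{\mathcal{P}}
\def\sV{\mathcal{V}}
\def\sW{\mathcal{W}}
\def\Per{\mathrm{Per}}
\def\Fr{\mathrm{Fr}}
\def\End{\mathrm{End}}
\def\tr{\mathrm{tr}}
\def\la{\lambda}

\begin{document}

\title[Periodic points over finite fields]{On the Galois action on periodic points of polynomials over finite fields}
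\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every polynomial of degree $d\geq2$ over $\F_q$, with $q$ prime to $2d$, is determined by the Galois action on its periodic points, counted with multiplicity, up to $(\log q)^{O(d)}$ conjugacy classes. Hence there are $q^{d-1+o(1)}$ such actions up to isomorphism. The proof rests on a reciprocity law, which expresses the rotation of the cycles of prime period by Frobenius through the multipliers of the fixed points. We also show that the functional graphs of quadratic polynomials over the finite extensions of $\F_q$ distinguish $q^{1+o(1)}$ of them. The corresponding problem for the graph over $\F_q$ alone is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We ask how much of a polynomial $f\in\F_q[x]$ can be recovered from the abstract dynamical system that it defines. Throughout, $p$ is the characteristic of $\F_q$, $\Fr$ is the map $x\mapsto x^q$ on $\overline{\F}_q$, and $f^{\circ n}$ is the $n$-th iterate of $f$.

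\subsection{Counting dynamical systems over a finite field}
Fix $d\geq2$ with $p\nmid d$. Two polynomials are \emph{conjugate} if they are conjugate by a polynomial of degree one over $\F_q$. The number of conjugacy classes of degree $d$ has order of magnitude $q^{d-1}$; it is at most $(d-1)q^{d-1}$.

The \emph{functional graph} of $f$ over $\F_{q^m}$ has vertex set $\F_{q^m}$ and an edge from each $x$ to $f(x)$. Gilbert, Kolesar, Reiter and Storey \cite[Conjecture~C]{GKRS} conjectured that for every odd prime $p\neq17$, the $p$ polynomials $x^2+a$ have pairwise non-isomorphic graphs over $\F_p$. This has been checked for $p\leq10^5$ \cite{MSSS}. Konyagin, Luca, Mans, Mathieson, Sha and Shparlinski \cite{KLMMSS} studied the number of non-isomorphic graphs in each degree. They obtained a lower bound by a small power of $q$ when $\gcd(d,q-1)>1$; for $d=2$ it is $q^{1/4+o(1)}$. Other families of maps are treated in \cite{BB,OS}. Bridy and Garton \cite{BG} used periodic points to distinguish the reductions of fixed integer polynomials modulo most primes.

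For an elliptic curve over $\F_q$, the Galois action on the torsion points determines the isogeny class \cite{Tate}. The dynamical counterpart of this invariant is the Galois action on periodic points, studied in \cite{BM,MP}. Let $\Per_n(f)$ be the multiset of roots of $f^{\circ n}(x)-x$ in $\overline{\F}_q$. It carries the commuting permutations $f$ and $\Fr$.

\begin{Def}
Two polynomials $f,g\in\F_q[x]$ have \emph{isomorphic $n$-periodic points} if there is a bijection $\varphi:\Per_n(f)\to\Per_n(g)$ that preserves multiplicities and satisfies $\varphi\circ f=g\circ\varphi$ and $\varphi\circ\Fr=\Fr\circ\varphi$. They are \emph{Galois equivalent} if this holds for every $n\geq1$.
\end{Def}

For this invariant, the counting problem reads as follows.

\begin{Que}\label{mainque}
How many Galois equivalence classes of polynomials of degree $d$ over $\F_q$ are there? How many conjugacy classes are Galois equivalent to a typical polynomial?
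\end{Que}

Over $\C$, the multipliers of the periodic points determine a polynomial up to finitely many conjugacy classes \cite{McM}, and a general polynomial up to conjugacy \cite{JX,Hug}. The difficulty in Question~\ref{mainque} is that $\varphi$ is only a map of sets, with no evident relation to multipliers.

\subsection{Main results}
\subsubsection*{Periodic points}
We answer Question~\ref{mainque} up to a power of $\log q$. Short cycles suffice.

\begin{Thm}\label{main}
For every $d\geq2$ there is a constant $C=C(d)$ with the following property. Let $q$ be prime to $2d$. For polynomials $f,g$ of degree $d$ over $\F_q$, write $f\approx g$ if they have isomorphic $\ell$-periodic points for all primes $\ell\leq C\log q$. Then:
\begin{enumerate}[(1)]
\item\label{main1} the relation $\approx$ has at least $C^{-1}q^{d-1}(\log q)^{-4d}$ classes;
\item\label{main2} with at most $Cq^{d-1}/\log q$ exceptions, each conjugacy class is related by $\approx$ to at most $(\log q)^{4d+1}$ conjugacy classes.
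\end{enumerate}
Both assertions therefore hold for Galois equivalence. In particular, there are $q^{d-1+o(1)}$ Galois equivalence classes.
\end{Thm}

\begin{Rem}
Some logarithmic factor is necessary. Raising the coefficients of $f$ to the $p$-th power gives a Galois equivalent polynomial, and repeating this typically produces $\log q/\log p$ conjugacy classes.
\end{Rem}

\subsubsection*{A reciprocity law}
Let $\ell$ be a prime. In each cycle $c$ of exact period $\ell$ choose a point $x_c$, and let $m_c$ be its multiplicity in $\Per_\ell(f)$. Write $\Fr(x_c)=f^{\circ r_c}(x_{\Fr(c)})$. We call
$$\rho_\ell(f):=\sum_c m_cr_c\in\Z/\ell\Z$$
the \emph{total rotation} in period $\ell$. It depends only on the isomorphism class of the $\ell$-periodic points; see \S\ref{secrot}. On the other hand, let
$$\delta_f(t):=\prod_{x\in\Per_1(f)}\bigl(t-f'(x)\bigr)\in\F_q[t]$$
be the multiplier polynomial of the fixed points. For $1\leq j\leq\ell-1$, let $e_j\in\{1,\dots,\ell-1\}$ be the inverse of $j$ modulo $\ell$.

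\begin{Thm}\label{recip}
Let $\ell\neq p$ be an odd prime and let $\alpha\in\F_q^\times$. Let $Q=q^s$ satisfy $Q\equiv1\pmod\ell$, $\ell\nmid s$ and $Q>d^\ell$, and let $\zeta\in\F_Q$ be a primitive $\ell$-th root of unity. There exists $\kappa\in\F_Q^\times$ such that
$$\zeta^{\,s\rho_\ell(f)}=\Bigl(\kappa\prod_{j=1}^{\ell-1}\delta_f(\zeta^j)^{e_j}\Bigr)^{(Q-1)/\ell}$$
for every $f\in\F_q[x]$ with leading term $\alpha x^d$ for which the product is non-zero.
\end{Thm}

Cycles of period $\ell$ collapse onto a fixed point exactly when its multiplier is a primitive $\ell$-th root of unity. This classical fact underlies the resultant formulas of Morton and Vivaldi \cite{MV}, and Theorem~\ref{recip} refines it by recording which root of unity occurs.

Theorem~\ref{main} is then proved as follows. By Theorem~\ref{recip}, the periodic points determine the values of many Dirichlet characters of small conductor at $\delta_f$. The holomorphic index formula confines $\delta_f$ to a hyperplane. Weil's bound for character sums over this hyperplane loses a factor $\sqrt q$, and would only give the exponent $d-2$. We remove the loss by a monodromy computation in the manner of Katz \cite{Katz}. Finally, $\delta_f$ determines a general $f$ up to boundedly many conjugacy classes.

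\subsubsection*{Functional graphs}
In degree two we can dispense with both the Frobenius map and the multiplicities.

\begin{Thm}\label{graphs}
Let $q$ be odd and $K\geq1$. The number of pairs $(a,b)\in\F_q^2$ such that $x^2+a$ and $x^2+b$ have isomorphic functional graphs over $\F_{q^{2^r}}$ for each $0\leq r<K$ is at most
$$3K^2\,4^{K+10}\,q^{1+2/(K+2)}.$$
Consequently, the graphs over the finite extensions of $\F_q$ divide the quadratic polynomials over $\F_q$ into at least $q\exp(-O(\sqrt{\log q}))$ classes.
\end{Thm}

Thus a bounded number of extensions brings the exponent arbitrarily close to its optimal value $1$. For the graph over $\F_q$ alone ($K=1$) the theorem gives only $\gg q^{1/3}$ classes, which is far from the conjecture of \cite{GKRS}.

\subsection{Plan of the paper}
In \S\ref{secfix} we recall what is needed about fixed points. Theorem~\ref{recip} is proved in \S\ref{secrec}. In \S\ref{secsum} we estimate the character sums and deduce Theorem~\ref{main}. Theorem~\ref{graphs} is proved in \S\ref{secgraph}, independently of the rest. Some questions are collected in \S\ref{secque}. Implied constants depend at most on $d$.

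\section{Fixed points and their indices}\label{secfix}
Assume $p\nmid d$. For $\alpha\in\F_q^\times$, let
$$\sP_\alpha:=\{\alpha x^d+a_{d-2}x^{d-2}+\cdots+a_0\colon a_i\in\F_q\}.$$
A polynomial with leading term $\alpha x^d$ is conjugate by a translation to exactly one element of $\sP_\alpha$. Let $\sP$ be the union of the $\sP_\alpha$, where $\alpha$ runs over representatives of $\F_q^\times/(\F_q^\times)^{d-1}$. There are at most $d-1$ such $\alpha$, and every conjugacy class meets $\sP$.

Suppose that $f(x)-x=\alpha\prod_{i=1}^d(x-x_i)$ has distinct roots. The \emph{index} of $x_i$ is
$$u_i:=\frac1{1-f'(x_i)}=\frac{-1}{\alpha\prod_{j\neq i}(x_i-x_j)}.$$
Lagrange interpolation gives
\begin{equation}\label{lagr}
\sum_iu_ix_i^k=0\quad(0\leq k\leq d-2),\qquad\sum_iu_ix_i^{d-1}=-1/\alpha.
\end{equation}
In particular, $h_f(u):=\prod_i(u-u_i)$ belongs to the set $\sD$ of monic polynomials of degree $d$ in $\F_q[u]$ whose roots sum to zero. Note that $\#\sD=q^{d-1}$.

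We say that $f$ is \emph{ordinary} if its fixed points are distinct and $\sum_{i\in I}u_i\neq0$ for every non-empty proper subset $I\subset\{1,\dots,d\}$. The following argument is known over $\C$ from the work of Fujimura \cite{Fuj} and Sugiyama \cite{Sug}.

\begin{Lem}\label{ordinary}
All but $O(q^{d-2})$ elements of $\sP_\alpha$ are ordinary. For each $h\in\sD$, at most $(d-1)!$ ordinary $f\in\sP_\alpha$ satisfy $h_f=h$.
\end{Lem}
\begin{proof}
As a rational function of $x_1,\dots,x_d$, the sum $\sum_{i\in I}u_i$ is non-zero, because it has a pole along $x_i=x_j$ for $i\in I$ and $j\notin I$. Put $D=\prod_{i\neq j}(x_i-x_j)$. Then $D\prod_I(D\sum_{i\in I}u_i)$ is a non-zero symmetric polynomial, invariant under translation. It therefore defines a non-zero polynomial of degree $O(1)$ in $a_0,\dots,a_{d-2}$, and this polynomial vanishes at every non-ordinary $f$. The first assertion follows.

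For the second, fix an ordering $u_1,\dots,u_d$ of the roots of $h$, and translate the fixed points so that $x_d=0$. The equations \eqref{lagr} with $1\leq k\leq d-1$ are $d-1$ equations in $x_1,\dots,x_{d-1}$. Their leading forms have no common zero other than the origin. Indeed, at such a zero, Vandermonde's determinant would give $\sum_{i\colon x_i=y}u_i=0$ for each non-zero value $y$ among the $x_i$. By B\'ezout's theorem the system has at most $(d-1)!$ solutions, and each solution comes from at most one $f\in\sP_\alpha$.
\end{proof}

\section{The reciprocity law}\label{secrec}
\subsection{Total rotation and Lagrange resolvents}\label{secrot}
Over any field, the multiplicity in $\Per_\ell(f)$ is constant along a cycle. Indeed, if the multiplier of the cycle is not $1$, all its points are simple. If the multiplier is $1$, then $f$ is formally invertible at each point of the cycle and conjugates the germs of $f^{\circ\ell}$ to one another.

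Let $\tau$ be any permutation of $\Per_\ell(f)$ that commutes with $f$ and preserves multiplicities. Write $\tau(x_c)=f^{\circ r_c}(x_{\tau(c)})$ and put $\rho(\tau)=\sum_cm_cr_c\in\Z/\ell\Z$. Replacing $x_c$ by $f(x_c)$ adds $1$ to $r_c$ and subtracts $1$ from $r_{\tau^{-1}(c)}$, so $\rho(\tau)$ does not depend on the choices. Clearly $\rho(\tau\tau')=\rho(\tau)+\rho(\tau')$. Hence $\rho_\ell(f)=\rho(\Fr)$ is an isomorphism invariant, and $\rho(\Fr^s)=s\rho_\ell(f)$.

For the rest of this section we use the notation of Theorem~\ref{recip}. Let $f$ be a polynomial with leading term $\alpha x^d$ over an extension of $\F_Q$, and put
$$\Phi(x):=\frac{f^{\circ\ell}(x)-x}{f(x)-x}=\sum_{k=0}^{\ell-1}\frac{f^{\circ k}(f(x))-f^{\circ k}(x)}{f(x)-x}.$$
At a fixed point $x_*$ with multiplier $\la$, we have
\begin{equation}\label{phival}
\Phi(x_*)=1+\la+\cdots+\la^{\ell-1}=\prod_{j=1}^{\ell-1}(\la-\zeta^j).
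\end{equation}
Suppose that $\delta_f(\zeta^j)\neq0$ for $1\leq j<\ell$. Then the roots of $\Phi$ are the points of exact period $\ell$, with the multiplicities $m_c$.

Let $g(x)=\sum_{n<\ell}g_nx^n$ have indeterminate coefficients $\mathbf g=(g_n)$, and put
$$R(x):=\sum_{k=0}^{\ell-1}\zeta^{-k}g(f^{\circ k}(x)),\qquad N_f(\mathbf g):=\prod_{\Phi(x)=0}R(x),$$
where roots are repeated according to multiplicity. At each root $x$ of $\Phi$, the linear form $R(x)$ in $\mathbf g$ is non-zero by Vandermonde's determinant, and $R(f(x))=\zeta R(x)$. Since $\ell$ is odd, it follows that
\begin{equation}\label{power}
N_f=\Bigl(\prod_cR(x_c)^{m_c}\Bigr)^\ell\neq0.
\end{equation}

\subsection{The norm of the resolvent}
Let $A=\F_Q[a_0,\dots,a_{d-1}]$, with fraction field $L$, and let $f=\alpha x^d+\sum_{i<d}a_ix^i$ be the universal polynomial. We may assume that $\delta_f(\zeta^j)\neq0$ in $A$ for all $j$, since otherwise Theorem~\ref{recip} is vacuous. The leading coefficient of $\Phi$ is a unit, and $N_f$ is the determinant of multiplication by $R$ on $A[\mathbf g][x]/(\Phi)$. So $N_f\in A[\mathbf g]$, and its formation commutes with specialization of the $a_i$.

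\begin{Prop}\label{norm}
There are $\kappa\in\F_Q^\times$ and $M\in A[\mathbf g]$ such that
$$N_f=\kappa\prod_{j=1}^{\ell-1}\delta_f(\zeta^j)^{e_j}\cdot M^\ell.$$
\end{Prop}
\begin{proof}
Fix a monomial order on the variables $\mathbf g$. By \eqref{power}, the quotient of $N_f$ by its leading coefficient is the $\ell$-th power of a polynomial in $\overline L[\mathbf g]$ with leading coefficient $1$. As $\ell$ is invertible, the coefficients of this polynomial can be computed one after another in decreasing order, and they lie in $L$. Thus $N_f=bM^\ell$ with $b\in L^\times$ and $M\in A[\mathbf g]$ primitive.

Let $v$ be the valuation of $L$ attached to a prime element of $A$. Extend it to $\overline L$, with valuation ring $\sO$, and then to $\overline L[\mathbf g]$ by taking the minimum over the coefficients. We have $v(b)=v(N_f)=\sum_{\Phi(x)=0}v(R(x))$. It suffices to show that
\begin{equation}\label{valgoal}
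\sum_{\Phi(x)=0}v(R(x))=\sum_{j=1}^{\ell-1}e_j\,v(\delta_f(\zeta^j)).
\end{equation}

All periodic points of $f$ lie in $\sO$. Let $x$ be a root of $\Phi$. Note that $v(R(x))$ is the minimum of
$$v\Bigl(\sum_k\zeta^{-k}g(f^{\circ k}(x))\Bigr)$$
over all polynomials $g$ of degree less than $\ell$ with coefficients in $\sO$. Since $\ell$ is prime, the reduction of $x$ has exact period $\ell$ or $1$. In the first case $v(R(x))=0$, again by Vandermonde's determinant.

In the second case, \eqref{phival} shows that the reduction of $x$ is a fixed point with multiplier $\zeta^j$ for some $1\leq j<\ell$. It is a simple fixed point, so exactly one fixed point $x_*$ of $f$ reduces to it. We claim that
\begin{equation}\label{local}
v(R(x))=e_j\,v(x-x_*).
\end{equation}
Put $F(y)=f(x_*+y)-x_*$ and $y_k=f^{\circ k}(x)-x_*$. Since $F'(0)$ is a unit, the $y_k$ have the same valuation $w>0$. The polynomial
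$$Y(y):=\sum_{k=0}^{\ell-1}\zeta^{-jk}F^{\circ k}(y)\in\sO[y]$$
vanishes at $0$, and $Y'(0)$ reduces to $\ell$, so it is a unit. As the cycle has period $\ell$, we have $Y(y_k)=\zeta^{jk}Y(y_0)$. Every $g\in\sO[y]$ can be written as
$$g\equiv\sum_{n<\ell}b_nY^n\pmod{y^\ell\sO[y]},\qquad b_n\in\sO.$$
Summing over the cycle kills each term with $jn\not\equiv1\pmod\ell$, so
$$\sum_k\zeta^{-k}g(y_k)\equiv\ell\,b_{e_j}Y(y_0)^{e_j}\pmod{y_0^\ell\sO}.$$
The left side thus has valuation at least $e_jw$. For $g=y^{e_j}$ the coefficient $b_{e_j}$ is a unit, and equality holds because $e_j<\ell$. This proves \eqref{local}.

Finally, let $x_*$ be any fixed point whose multiplier $\la$ reduces to $\zeta^j$. By \eqref{local} and \eqref{phival}, the roots of $\Phi$ with the same reduction as $x_*$ contribute
$$e_j\,v(\Phi(x_*))=e_j\,v(\la-\zeta^j)$$
to the left side of \eqref{valgoal}. Summing over $x_*$ and $j$ gives \eqref{valgoal}.
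\end{proof}

\begin{proof}[Proof of Theorem~\ref{recip}]
Take $\kappa$ from Proposition~\ref{norm}, and specialize to a polynomial $f\in\F_q[x]$ as in the theorem. Then $N_f\in\F_Q[\mathbf g]$ is non-zero of degree less than $Q$. So we can specialize $\mathbf g$ to a point of $\F_Q^\ell$ where it does not vanish. Put $z=\prod_cR(x_c)^{m_c}\neq0$. Since $R$ now has coefficients in $\F_Q$, and $R(f(x))=\zeta R(x)$ on the cycles, we get $z^Q=\zeta^{\rho(\Fr^s)}z$. By \eqref{power},
$$\zeta^{\,s\rho_\ell(f)}=z^{Q-1}=N_f^{(Q-1)/\ell}.$$
The value of $M$ lies in $\F_Q^\times$, so Proposition~\ref{norm} gives the result.
\end{proof}

\section{Periodic points determine most polynomials}\label{secsum}
In this section $p\nmid2d$.

\subsection{The characters}
Let $\Lambda$ be a finite set of primes such that
\begin{equation}\label{primes}
\ell>d+1\quad\text{and}\quad\ell\not\equiv0,1\pmod p\qquad\text{for all }\ell\in\Lambda.
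\end{equation}
Put $B=\sum_{\ell\in\Lambda}(\ell-1)$ and $C_\ell(t)=(t^\ell-1)/(t-1)$. For each $\ell\in\Lambda$, fix $Q=q^s$ and $\zeta$ as in Theorem~\ref{recip}. This is possible because the order $o$ of $q$ modulo $\ell$ is prime to $\ell$. Identifying $\zeta$ with $e^{2\pi i/\ell}$, we obtain a Dirichlet character modulo $C_\ell$ on $\F_q[t]$:
$$\chi_\ell(\delta):=\prod_{j=1}^{\ell-1}\delta(\zeta^j)^{e_j(Q-1)/\ell}.$$

It is trivial on $\F_q^\times$, since $\ell$ divides $\sum_je_j$. Its component at each irreducible factor of $C_\ell$ has order $\ell$. To see this, take the factor with roots $\zeta^{jq^i}$, $0\leq i<o$. If $\delta(\zeta^j)=y\in\F_{q^o}^\times$, then $\delta(\zeta^{jq^i})=y^{q^i}$, so the component is $y\mapsto y^{oe_j(Q-1)/\ell}$. It is non-trivial because $(Q-1)/(q^o-1)\equiv s/o\not\equiv0\pmod\ell$.

For a monic polynomial $h=\prod_i(u-u_i)\in\F_q[u]$, put
$$h^*(t):=\prod_i\bigl(1-(1-t)u_i\bigr)\in\F_q[t].$$
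Then $h^*$ is prime to $C_\ell$ if and only if $h$ has no root in
$$U_\ell:=\{1/(1-\zeta^j)\colon1\leq j<\ell\}.$$
If $f$ has distinct fixed points, then $h_f^*=\delta_f/\delta_f(1)$, and therefore
\begin{equation}\label{hdelta}
\chi_\ell(h_f^*)=\chi_\ell(\delta_f).
\end{equation}
By convention, $\chi_\ell^0$ is the constant function $1$.

\subsection{Square root cancellation}
\begin{Prop}\label{sum}
Let $\chi=\prod_{\ell\in\Lambda}\chi_\ell^{n_\ell}$, where $0\leq n_\ell<\ell$ and not all $n_\ell$ are zero. Then
$$\Bigl|\sum_{h\in\sD}\chi(h^*)\Bigr|\leq2B^dq^{(d-1)/2}.$$
\end{Prop}

We use \'etale sheaves with coefficients in $\overline{\mathbb Q}_\nu\simeq\C$, for a prime $\nu\neq p$. Fix a non-trivial additive character $\psi$ of $\F_q$. For $b\in\overline{\F}_q$, let $\sL_b$ be the pullback of the associated Artin--Schreier sheaf by $c\mapsto bc$.

Let $S$ be the union of the $U_\ell$ with $n_\ell\neq0$, and put $r=\#S$. Then $d<r\leq B$. Class field theory attaches to $\chi$ a tame sheaf $\sF$ of rank one. In the coordinate $u=1/(1-t)$ it is lisse on $\P^1\setminus S$, and its Frobenius trace at a monic irreducible $h\in\F_q[u]$ is $\chi(h^*)$. Its local monodromy has order $\ell$ at the points of $U_\ell\subseteq S$.

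Extend $\sF$ by zero to $\A^1$. Let $\sV$ be the restriction to $\Gm$ of its Fourier transform, so that $\sV_c=H^1_c(\A^1_{\overline{\F}_q},\sF\otimes\sL_c)$. We use the following facts; see \cite{Del}, \cite[\S\S1.2--1.3, 2.3--2.5]{Lau} and \cite[\S\S7.3--7.5]{Katz}.
\begin{enumerate}[(i)]
\item\label{F1} The sheaf $\sV$ is lisse of rank $r$, pure of weight one, and geometrically irreducible. The identity component $G^0$ of its geometric monodromy group $G$ is semisimple.
\item\label{F2} Since $\sF$ is tame, the slopes of $\sV$ at $\infty$ are at most $1$. Since $\sF$ has rank one and is unramified at $\infty$, the local monodromy of $\sV$ at $0$ is tame and is generated by a non-trivial unipotent pseudoreflection.
\item\label{F3} The Fourier transform is invertible. A geometric isomorphism $\sV\simeq\sV\otimes\sL_b$ gives $\sF\simeq[u\mapsto u-b]^*\sF$, and a geometric isomorphism $\sV\simeq\sV^\vee\otimes\sL_b$ gives $\sF\simeq[u\mapsto b-u]^*\sF^\vee$.
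\end{enumerate}
We also use \cite[Theorem~1.5]{Katz}: a semisimple Lie subalgebra of $\mathfrak{gl}_r$ that acts irreducibly and is normalized by a pseudoreflection of determinant $1$ is $\mathfrak{sl}_r$ or $\mathfrak{sp}_r$.

\begin{Lem}\label{AS}
An irreducible lisse sheaf $\sW$ on $\A^1_{\overline{\F}_q}$ whose slopes at $\infty$ are at most $1$ is isomorphic to some $\sL_b$.
\end{Lem}
\begin{proof}
Otherwise $H^2_c(\A^1,\sW\otimes\sL_b)=0$ for all $b$. The Euler characteristic of $\sW\otimes\sL_b$ is its rank minus its Swan conductor, which is non-negative. So $H^1_c$ vanishes too, and the Fourier transform of $\sW$ is zero. This is impossible.
\end{proof}

\begin{Lem}\label{noinv}
The sheaf $\bigwedge^d\sV$ has no non-zero $G$-invariants.
\end{Lem}
\begin{proof}
Fix $\ell$ with $n_\ell\neq0$. The inertia group at $0$ acts unipotently, hence through $G^0$. So the $G^0$-invariants in $\End(\sV)$ and in $\bigwedge^2\sV$ are semisimple lisse sheaves on $\A^1$, with slopes at most $1$. By Lemma~\ref{AS} they are sums of sheaves $\sL_b$.

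If $\sL_b$ occurs in $\End(\sV)$, then $\sV\simeq\sV\otimes\sL_b$. By \eqref{F3}, translation by $b$ preserves $U_\ell$, the set where the local monodromy of $\sF$ has order $\ell$. Summing the elements of $U_\ell$ gives $(\ell-1)b=0$, so $b=0$ by \eqref{primes}. The trivial sheaf occurs once in $\End(\sV)$, by Schur's lemma. Hence $G^0$ acts irreducibly. By \eqref{F2} and the theorem quoted above, $G^0$ is $\mathrm{SL}_r$ or $\mathrm{Sp}_r$.

Since $0<d<r$, there are no $G^0$-invariants in $\bigwedge^d\sV$ unless $G^0=\mathrm{Sp}_r$ and $d$ is even. In that case the $G^0$-invariants in $\bigwedge^2\sV$ form a line $\sM\simeq\sL_b$, and those in $\bigwedge^d\sV$ form the line $\sM^{\otimes d/2}\simeq\sL_{bd/2}$. The line $\sM$ gives $\sV\simeq\sV^\vee\otimes\sL_b$, so $u\mapsto b-u$ preserves $U_\ell$ by \eqref{F3}. The map $u\mapsto1-u$ also preserves $U_\ell$, as it corresponds to $\zeta^j\mapsto\zeta^{-j}$. Thus translation by $b-1$ preserves $U_\ell$, and $b=1$ as before. Since $p\nmid d$, the sheaf $\sL_{d/2}$ is non-trivial.
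\end{proof}

\begin{proof}[Proof of Proposition~\ref{sum}]
Let $\sigma(h)$ be the sum of the roots of $h$. Then
$$\sum_{h\in\sD}\chi(h^*)=\frac1q\sum_{c\in\F_q}A_c,\qquad A_c:=\sum_{h\text{ monic},\ \deg h=d}\chi(h^*)\psi(c\,\sigma(h)).$$
Here $A_c$ is the coefficient of $T^d$ in the $L$-function of $\sF\otimes\sL_c$ on $\A^1$. For $c=0$ this $L$-function is a polynomial of degree $r-1$ whose inverse roots have modulus at most $\sqrt q$. So $|A_0|\leq B^dq^{d/2}$. For $c\neq0$ it equals $\det(1-T\,\Fr_c\mid\sV)$, so
$$A_c=(-1)^d\,\tr\bigl(\Fr_c\mid\textstyle\bigwedge^d\sV\bigr).$$
By Lemma~\ref{noinv} and semisimplicity, $H^2_c(\Gm,\bigwedge^d\sV)=0$. The dimension of $H^1_c$ is then the Swan conductor at $\infty$, which is at most $\binom rd\leq B^d$ by \eqref{F2}. The trace formula and Deligne's bound \cite[Th\'eor\`eme~3.3.1]{Del} give $|\sum_{c\neq0}A_c|\leq B^dq^{(d+1)/2}$.
\end{proof}

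\begin{Cor}\label{pairs}
Suppose that $\prod_{\ell\in\Lambda}\ell\geq q^{d-1}$. Then at most $5B^{2d}q^{d-1}$ pairs $(h_1,h_2)\in\sD^2$ satisfy $\chi_\ell(h_1^*)=\chi_\ell(h_2^*)\neq0$ for all $\ell\in\Lambda$.
\end{Cor}
\begin{proof}
The function
$$\prod_{\ell\in\Lambda}\frac1\ell\sum_{n=0}^{\ell-1}\chi_\ell^n(h_1^*)\overline{\chi_\ell^n(h_2^*)}$$
is non-negative on $\sD^2$ and equals $1$ at the pairs in question. Expand the product and sum over $\sD^2$. The trivial character contributes $q^{2d-2}/\prod\ell\leq q^{d-1}$. By Proposition~\ref{sum}, the others together contribute at most $4B^{2d}q^{d-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We may assume that $q$ is large in terms of $d$. Let $\Lambda$ consist of the primes $\ell\leq X$ that satisfy \eqref{primes}. For $X$ large in terms of $d$, we have $\sum_{\ell\in\Lambda}\log\ell\gg X$, uniformly in the odd prime $p$. This follows from the prime number theorem in arithmetic progressions if $p\leq7$, from the Brun--Titchmarsh inequality if $11\leq p\leq\sqrt X$, and by counting the integers congruent to $1$ modulo $p$ if $p>\sqrt X$. So we can choose $X\ll\log q$ with $\prod_{\ell\in\Lambda}\ell\geq q^{d-1}$. Then $B\ll(\log q)^2$. We take $C$ large enough that $X\leq C\log q$.

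Let $\sP^\circ$ be the set of ordinary $f\in\sP$ such that $h_f$ has no root in $\bigcup_{\ell\in\Lambda}U_\ell$. At most $q^{d-2}$ elements of $\sD$ vanish at a given point. Lemma~\ref{ordinary} therefore gives
\begin{equation}\label{exc}
\#(\sP\setminus\sP^\circ)\ll Bq^{d-2}.
\end{equation}

Suppose that $f,g\in\sP^\circ\cap\sP_\alpha$ and $f\approx g$. Then $\rho_\ell(f)=\rho_\ell(g)$ for all $\ell\in\Lambda$. Theorem~\ref{recip} and \eqref{hdelta} give $\chi_\ell(h_f^*)=\chi_\ell(h_g^*)\neq0$. By Corollary~\ref{pairs} and Lemma~\ref{ordinary}, there are $O(B^{2d}q^{d-1})$ such pairs $(f,g)$. For a class $E$ of $\approx$, put $n_E=\#(E\cap\sP^\circ)$. Applying the Cauchy--Schwarz inequality to the at most $d-1$ values of $\alpha$, we obtain
\begin{equation}\label{second}
\sum_En_E^2\ll q^{d-1}(\log q)^{4d}.
\end{equation}
By \eqref{exc} we have $\sum_En_E\gg q^{d-1}$. Another application of Cauchy--Schwarz proves \eqref{main1}.

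For \eqref{main2}, discard each class $E$ that has $n_E>(\log q)^{4d+1}$ or that meets $\sP\setminus\sP^\circ$. By \eqref{second}, the classes of the first kind contain $O(q^{d-1}/\log q)$ elements of $\sP^\circ$. There are $O(Bq^{d-2})$ classes of the second kind. By \eqref{second} and Cauchy--Schwarz, they contain $O(q^{d-3/2}(\log q)^{2d+1})$ elements of $\sP^\circ$. Together with \eqref{exc}, this shows that the discarded classes contain $O(q^{d-1}/\log q)$ elements of $\sP$. Every other class contains at most $(\log q)^{4d+1}$ elements of $\sP$. Since each conjugacy class meets $\sP$, the theorem follows.\qed

\section{Functional graphs of quadratic polynomials}\label{secgraph}
In this section $p$ is odd. Define $c_j\in\F_p[a]$ by $c_0=0$ and $c_{j+1}=c_j^2+a$. For $j\geq1$, the polynomial $c_j$ is monic of degree $2^{j-1}$, and $c_j\equiv a\pmod{a^2}$.

The lower bound in \cite{KLMMSS} comes from reading one quadratic character at each point of the critical orbit. Over extension fields, Stickelberger's parity theorem lets us read $K$ characters at each point, at almost no cost in degree. Stickelberger's theorem was applied to iterates in \cite{GNOS}. The main task is to show that these characters are independent in every odd characteristic.

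\subsection{Independence modulo squares}
\begin{Lem}\label{oddroots}
Let $i\geq1$ and $j\geq i+7$. Then $c_j+c_i$ has at least $2^{j-5}$ roots of odd multiplicity in $\overline{\F}_p$.
\end{Lem}
\begin{proof}
Write $F=c_j+c_i=rs^2$ in $\overline{\F}_p[a]$ with $r$ squarefree, and suppose that $\deg r<2^{j-5}$. Put $w=a+c_i$, so that $F=c_{j-1}^2+w$. For $t\geq2$, put
$$W_t:=2wc_{t-1}'-w'c_{t-1}.$$
Then $W_t\equiv2a\pmod{a^2}$, so $W_t\neq0$. Since $W_j=2c_{j-1}'F-c_{j-1}F'$, we have $W_j=se$ for a non-zero polynomial $e$. Hence
$$rW_j^2=e^2F,\qquad2\deg e\leq2\deg w+\deg r.$$

Let $t\in\{2,3\}$ and $z=c_{j-t}$. We have $c_{j-1}\equiv c_{t-1}\pmod{z^2}$. It follows that $W_j\equiv W_t$ and $F\equiv c_t+c_i$ modulo $z$. Thus
$$rW_t^2\equiv e^2(c_t+c_i)\pmod z.$$
Both sides have degree at most $\deg r+2^{i+2}<2^{j-4}\leq\deg z$, so they are equal. Therefore $c_2+c_i$ and $c_3+c_i$ both have squarefree part $r$.

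For $i=1$ this is false, because $(c_3+c_1)/(c_2+c_1)=a^2+1$. Let $i\geq2$. Then $r$ divides $c_3-c_2=a^3(a+2)$. The polynomial $c_2+c_i$ has a simple zero at $0$ and takes the value $4$ at $-2$. So $\deg r=1$. This contradicts the fact that $c_2+c_i$ has even degree.
\end{proof}

\begin{Prop}\label{indep}
No non-empty product of distinct polynomials $c_j+c_i$ with $i\geq1$ and $j\geq i+12$ is a square in $\overline{\F}_p[a]$.
\end{Prop}
\begin{proof}
Among the factors, choose $(i,j)$ with $m=j-i$ maximal, and then with $i$ maximal. Let $a_0$ be a common root of $c_j+c_i$ and another factor $c_{j'}+c_{i'}$, and put $m'=j'-i'$. The sequence $(c_k(a_0))_{k>i}$ is periodic, and its least period divides both $m$ and $m'$.

If $m'<m$, this period is some $n\leq m/2$, and $a_0$ is a root of $c_{i+1+n}-c_{i+1}$. If $m'=m$, then $i'<i$. In this case $c_j(a_0)=c_i(a_0)$, so $c_i(a_0)=0$. The number of possible $a_0$ is thus at most
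$$2^{i-1}+\sum_{1\leq n\leq m/2}2^{i+n}<2^{i+1+m/2}\leq2^{j-5}.$$
By Lemma~\ref{oddroots}, some root of $c_j+c_i$ of odd multiplicity is not a root of any other factor.
\end{proof}

\subsection{Proof of Theorem~\ref{graphs}}
Let $\eta$ be the quadratic character of $\F_q$. Put
$$n=\Bigl\lceil\frac{\log_2q+K(K+11)}{K+2}\Bigr\rceil,\qquad k=K(n-K-11).$$
Then
\begin{equation}\label{nk}
2^k4^n\geq q\quad\text{and}\quad4^n\leq4^{K+10}q^{2/(K+2)}.
\end{equation}
It suffices to bound the number of pairs by $3K^24^nq$. If $k\leq0$, then $q^2\leq4^nq$ and there is nothing to prove.

Otherwise consider the $k$ polynomials $c_j+c_i$ with $1\leq i\leq K$ and $K+12\leq j\leq n$. The sum of their degrees is at most $\Delta:=K2^n$. Call $a\in\F_q$ \emph{good} if none of them vanishes at $a$.

Let $f=x^2+a$, and write $c_j$ for $c_j(a)$. In the graph of $f$ over any extension, $c_1$ is the only vertex with exactly one predecessor. So the graph identifies every $c_j$. It also identifies $-c_j$, because the predecessors of $c_{j+1}$ are $\pm c_j$. In particular, it shows whether $a$ is good.

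Suppose that $a$ is good. The discriminant of $f^{\circ i}(x)+c_j$ is
$$\kappa_i\prod_{l=1}^i(c_l+c_j)^{2^{i-l}}\neq0,$$
where $\kappa_i\in\F_p^\times$ depends only on $i$. By Stickelberger's theorem \cite{Swan}, the value of $\eta$ at this discriminant is $(-1)^\omega$, where $\omega$ is the number of irreducible factors of $f^{\circ i}(x)+c_j$. These factors have degrees that are powers of $2$, with sum $2^i\leq2^K$. Hence $\omega$ is determined by the numbers of roots in the fields $\F_{q^{2^r}}$, $0\leq r<K$. Each of these numbers counts the paths of length $i$ ending at $-c_j$ in the corresponding graph. We conclude that the $K$ graphs determine all the $k$ signs $\eta(c_j+c_i)$.

The number of pairs of good elements with the same signs is at most
$$2^{-k}\sum_F\Bigl|\sum_{a\in\F_q}\eta(F(a))\Bigr|^2,$$
where $F$ runs over the $2^k$ products of distinct polynomials from our list. For $F\neq1$, Proposition~\ref{indep} and Weil's bound \cite[Theorem~5.41]{LN} show that the inner sum has modulus at most $\Delta\sqrt q$. At most $\Delta$ elements are not good. By \eqref{nk}, the total number of pairs is at most
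$$2^{-k}q^2+\Delta^2q+\Delta^2\leq3K^24^nq.$$

By Cauchy--Schwarz, the number of classes is at least $q^2$ divided by the number of pairs. The last assertion follows on taking $K=\lceil\sqrt{\log_2q}\,\rceil$.\qed

\section{Remaining questions}\label{secque}
Our arguments leave the following problems open.
\begin{itemize}
\item Do the functional graphs over $\F_q$ alone fall into $q^{d-1+o(1)}$ isomorphism classes? Both of our methods need points over extensions of $\F_q$ to reach the optimal exponent.
\item Does Theorem~\ref{main} hold if the bijections need not preserve multiplicities? Multiplicities matter only when a cycle of period $\ell$ has multiplier $1$. For the primes that we use, this condition defines a hypersurface whose degree can exceed $q$, so we cannot show that it is rare.
\item For a typical $f$, is every Galois equivalent polynomial conjugate to the image of $f$ under an automorphism of $\F_q$?
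\item What is the analogue of Theorem~\ref{main} for rational maps? In degree $d\geq3$ the fixed point multipliers account for only $d$ of the $2d-2$ moduli, so longer cycles would have to be used.
\end{itemize}

\end{document}
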